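\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\title{Two-colour crossing minimization on $N$ points\\
takes time $2^{N^{1+o(1)}}$ under ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

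\begin{document}
\maketitle

\begin{abstract}
Aichholzer et al.\ asked how fast one can two-colour the edges of a
straight-line drawing of $K_N$ with the fewest monochromatic crossings.
Exhaustive search takes time $2^{\Theta(N^2)}$, and Zhang, Liu and Yang
recently proved that the problem is NP-hard. We determine the exponent up
to a logarithmic factor. The problem can be solved in time
$2^{O(N\log N)}$, and it cannot be solved in time $2^{o(N)}$ unless the
Exponential Time Hypothesis fails. The algorithm works for every geometric
graph and every fixed number of colours. It rests on the fact that, when
the edges are sorted by slope, the crossing matrix between any initial
part and the rest has rank at most $3N$. It also computes the $k$-page and
geometric $k$-coloured crossing numbers of any $N$-vertex graph in time
$N^{O(kN)}$. The lower bound comes from an exact reduction that represents
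a MaxCut instance by complete geometric graphs on linearly many points.
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the time needed to split a straight-line drawing into
two layers so that as few pairs of edges as possible cross within a layer.
A complete graph on $N$ points has $2^{\binom N2}$ such splittings.

Aichholzer et al.\ \cite[Section~5]{Aichholzer2019} asked how fast the best
one can be found. Zhang, Liu and Yang \cite{ZLY} showed that the problem is
NP-hard. Their reduction turns an $n$-vertex permutation graph into
$\Theta(n^{140})$ points, so it is compatible with a running time as small
as $2^{N^{1/100}}$. In the other direction, we know of no earlier exact
algorithm with running time $2^{o(N^2)}$. We show that, under the
Exponential Time Hypothesis (ETH), the right exponent lies between $N$ and
$N\log N$. Below, $L$ is the bit length of the input.

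\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $k\ge2$ and every geometric graph with $N$ vertices, a
$k$-colouring of the edges with the fewest monochromatic crossings can be
computed in time $(N!)^{4(k-1)}(kL)^{O(1)}$.
\item[(b)] Unless ETH fails, the minimum number of monochromatic crossings
cannot be computed, or compared with a given threshold, in time
$2^{o(N)}L^{O(1)}$. This holds for $k=2$ and complete geometric graphs on
integer points in general position.
\end{enumerate}
\end{theorem}

For an arbitrary family of $M$ segments, Okrasa and Rz\k{a}\.zewski
\cite{OR} excluded time $2^{o(M)}$ under ETH. Part~(a) shows that shared
endpoints change the complexity: the $M=\binom N2$ edges of a complete
drawing can be coloured optimally in time $2^{O(\sqrt M\log M)}$. Their
lower bound does not imply part~(b), because completing a segment family
can change its optimal colourings \cite[Section~1.2]{ZLY}.

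For points in convex position, the problem is $k$-page crossing
minimization with a fixed vertex order. It is NP-hard for $k=2$
\cite{Masuda1990}, and Agrawal et al.\ \cite{Agrawal2024} solve it in time
$2^MN^{O(1)}$ for graphs with $M$ edges. Part~(a) is faster once $M$
exceeds a constant times $kN\log N$. We can also minimize over all vertex
orders, or over all straight-line drawings as in \cite{Pach2018,Hahn2025},
in time $N^{O(kN)}$ (Corollary~\ref{cor:numbers}).

The proof of part~(b) uses three earlier ideas. A clique of long segments,
joined by pairs of short segments near their crossings, comes from
\cite{OR}. We draw it on a stretched grid in the sense of Bukh,
Matou\v{s}ek and Nivasch \cite{BMN}. From \cite{ZLY} we take the use of a
large bipartite grid as a colour reference for auxiliary edges, together
with the localization theorem for that grid. The new step is a completion
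that multiplies the number of points by only a constant and cancels the
effect of the added edges exactly. No amplification of the source instance
is needed.

We do not close the gap between $N$ and $N\log N$, and our lower bound is
for two colours only.

Section~\ref{sec:overview} gives an outline, and Section~\ref{sec:algorithm}
proves part~(a). Sections~\ref{sec:core}--\ref{sec:forcing} build and
analyze the hard instances, and Section~\ref{sec:reduction} deduces
part~(b).

\subsection{Preliminaries}

\begin{definition}
A \emph{geometric graph} has distinct rational points, no three collinear,
as vertices and straight segments as edges. Two edges \emph{cross}, written
$e\sim f$, if their relative interiors meet. The \emph{cost} of an edge
colouring is the number of unordered crossing pairs of equal colour. For a
point set $\cP$, let $\OPT(\cP)$ be the least cost of a two-colouring of the
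complete geometric graph on $\cP$.
\end{definition}

When there are two colours we call them $+1$ and $-1$. The \emph{field} of
an edge $e$ in a colouring $\chi$ is $\sum_{f\sim e}\chi(f)$. In an optimal
colouring, an edge with positive field has colour $-1$ and an edge with
negative field has colour $+1$, since otherwise recolouring it would lower
the cost. We call this the \emph{flip rule}.

For an abstract graph $G$, let $g(G)$ be the least number of monochromatic
edges in a two-colouring of its vertices. Computing $g(G)$ is equivalent to
MaxCut. We use the following standard consequence of ETH.

\begin{proposition}\label{prop:eth}
Unless ETH fails, $g(G)$ cannot be computed in time $2^{o(\nu)}$ for graphs
with $\nu$ vertices and maximum degree at most three.
\end{proposition}
\begin{proof}
By the sparsification lemma \cite{IPZ} and the usual linear reduction from
3-SAT, not-all-equal 3-SAT has no algorithm subexponential in the formula
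length. Represent each variable by a path whose vertices stand alternately
for the variable and its negation. Represent each clause by a triangle, and
join each corner to its own path vertex standing for the corresponding
literal. The graph has linear size and maximum degree at most three. The
formula has a not-all-equal assignment exactly when $g(G)$ equals the
number of clauses.
\end{proof}

\subsection{Localization in the comparison grid}

The \emph{comparison grid} of size $m_1\times m_2$ is the graph on the pairs
\[
 (u,t)=\Bigl(\frac{i-1/2}{m_1},\frac{j-1/2}{m_2}\Bigr),
 \qquad 1\le i\le m_1,\quad 1\le j\le m_2,
\]
in which $(u,t)$ and $(u',t')$ are adjacent if $(u-u')(t-t')<0$. We quote
the following result with its second coordinate reversed.

\begin{theorem}[Zhang, Liu and Yang {\cite[Theorem~3.4(1)]{ZLY}}]
\label{thm:grid}
Give each vertex of the comparison grid a price for each of the two
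colours, the two prices differing by at most $\alpha m_1m_2$. Suppose that
$\alpha+1/m_1+1/m_2\le\eta\le2^{-4096}$. If a vertex colouring $\chi$
minimizes the number of monochromatic edges plus the total price, then
there is $\sigma\in\{-1,1\}$ such that
\[
 \chi(u,t)=\sigma\sgn(u-t)\qquad\text{whenever }220\eta<|u-t|<1-220\eta .
\]
\end{theorem}

\section{Overview of the proofs}\label{sec:overview}

\subsection{From slope order to an algorithm}

Orient all edges from left to right. If $f$ has larger slope than $e$, it
can cross $e$ only from below. Whether it does so can then be written as a
signed sum of terms, each involving one endpoint and one edge. As a result,
$3N$ counters describe how a set of edges crosses every edge of larger
slope. These counters are the states of a dynamic program.

\subsection{From a source cut to a complete core}

We encode a graph $G$ by a family of \emph{selected} segments. Their $n$
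endpoints form the \emph{core} $P$, with $n$ linear in the size of $G$.
Suppose that we may add $O(n^2)$ horizontal and vertical lines with fixed
colours. We choose these lines so that every unselected edge on $P$ is
forced to a known colour, while the forced colours crossing each selected
segment sum to exactly zero. Optimizing over the complete graph on $P$ is
then the same as optimizing over the selected segments.

\subsection{Controlling the remaining edges}

Two clusters of $s$ points span $s^2$ edges, so $O(n)$ further points can
supply all these lines. We call the resulting edge families \emph{beams}.
Their endpoints belong to a \emph{frame} of $O(n)$ points surrounding a
tiny copy of the core. The edges between the core and the frame are called
\emph{fans}. The frame contains a comparison grid and three guard clusters,
which together force the colour of every fan and every beam edge.

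We never determine the optimum on the other frame edges. Their contribution
stays the same when the core is replaced by a convex dummy of the same
size, so it cancels in the difference of the two optima.

\section{Dynamic programming in slope order}\label{sec:algorithm}

Consider a geometric graph with $N$ vertices. After a rational shear, the
vertices have distinct abscissae. For an edge $e$ define four vectors in
$\{0,1\}^N$, indexed by the vertices. The vectors $l_e$ and $r_e$ indicate
the left and right endpoints of $e$. Among the vertices whose abscissae lie
strictly between those of the endpoints, $a_e$ indicates the ones above $e$
and $b_e$ the ones below $e$.

\begin{lemma}[Crossing identity]\label{lem:identity}
If $e\ne f$ and the slope of $e$ is at most the slope of $f$, then
\begin{equation}\label{eq:identity}
 \1[e\sim f]=\langle a_e,r_f-l_f\rangle+\langle r_e-l_e,b_f\rangle
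 -\langle l_e,l_f\rangle .
\end{equation}
\end{lemma}
\begin{proof}
If the projections of $e$ and $f$ to the horizontal axis share at most one
point, every term is zero. Otherwise let $[x_0,x_1]$ be their intersection,
and let $y(x)$ be the height of $f$ minus the height of $e$ at abscissa
$x$. The function $y$ is affine and nondecreasing, and general position
prevents it from vanishing identically. Hence $y(x_0)\ge0$ implies
$y(x_1)>0$. The edges cross exactly when $y(x_0)<0<y(x_1)$, so
\[
 \1[e\sim f]=\1[y(x_1)>0]-\1[y(x_0)\ge0].
\]
Distinguishing which of the two edges ends at $x_1$, and which begins at
$x_0$, gives
\begin{align*}
 \1[y(x_1)>0]&=\langle a_e,r_f\rangle+\langle r_e,b_f\rangle,\\
 \1[y(x_0)\ge0]&=\langle a_e,l_f\rangle+\langle l_e,b_f\rangle
 +\langle l_e,l_f\rangle .
\end{align*}
Subtracting the second line from the first proves~\eqref{eq:identity}.
\end{proof}

Thus $\1[e\sim f]=\langle X_e,Y_f\rangle$ for the vectors
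\[
 X_e=(a_e,r_e,l_e),\qquad Y_f=(r_f-l_f,\ b_f,\ -b_f-l_f)
\]
in $\Z^{3N}$. Every cut of the slope order therefore has a crossing matrix
of rank at most $3N$. Dynamic programming over cuts of small rational rank
is a known technique; see for example \cite{OSV}. Here the states can be
counted directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Sort the edges by slope as $e_1,\dots,e_M$, breaking ties arbitrarily. The
\emph{state} of a colouring $\chi$ of $e_1,\dots,e_j$ is $(S_1,\dots,S_k)$,
where
\[
 S_c=\sum_{i\le j,\ \chi(e_i)=c}X_{e_i}.
\]
By Lemma~\ref{lem:identity}, giving $e_{j+1}$ colour $c$ adds
$\langle S_c,Y_{e_{j+1}}\rangle$ to the cost, and it adds $X_{e_{j+1}}$ to
$S_c$. Both changes depend only on the state and on $c$. It therefore
suffices to keep, for each $j$ and each reachable state, one cheapest
colouring with that state.

Let $v$ be a vertex with $i$ vertices to its left. The three coordinates of
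$S_c$ at $v$ count edges passing below $v$, ending at $v$ and starting at
$v$. They are nonnegative integers bounded by $i(N-1-i)$, $i$ and $N-1-i$,
respectively. Hence $S_c$ takes at most
\[
 \prod_{i=0}^{N-1}\bigl((i+1)(N-i)\bigr)^2=(N!)^4
\]
values. For fixed $j$ the sum $S_1+\dots+S_k$ is known, so there are at most
$(N!)^{4(k-1)}$ states. Storing them in a balanced search tree gives the
stated running time.
\end{proof}

The \emph{geometric $k$-coloured crossing number} of an abstract graph is
the least cost of a $k$-colouring of any of its straight-line drawings.
Allowing only drawings with vertices in convex position gives the
\emph{$k$-page crossing number}.

\begin{corollary}\label{cor:numbers}
The $k$-page crossing number and the geometric $k$-coloured crossing number
of an $N$-vertex graph can be computed in time $N^{O(kN)}$.
\end{corollary}
\begin{proof}
For the first, try all $N!$ placements of the vertices on the points
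$(i,i^2)$. For the second, note that the dynamic program uses only
comparisons of abscissae, comparisons of slopes and orientations of
triples. These are given by the signs of $O(N^4)$ polynomials of degree at
most two in the $2N$ coordinates. All realizable sign vectors of these
polynomials can be listed in time $N^{O(N)}$ \cite[Chapter~13]{BPR}. Run
the program on each one that has distinct abscissae and no collinear
triple.
\end{proof}

\section{Encoding the source graph in the core}\label{sec:core}

From now on $G$ is a graph on $\{1,\dots,\nu\}$, $\nu\ge1$, of maximum
degree at most three. All implicit constants are absolute.

\subsection{Hooks and stretched coordinates}

Take $n$ points with distinct abscissae and distinct ordinates. The
\emph{hook} of two of them starts at the lower point, runs vertically to
the height of the upper point, and then runs horizontally to that point.
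To \emph{stretch} the set, move the point with abscissa rank $i$ and
ordinate rank $j$ to $(i,n^j)$. This preserves both orders, and hence all
intersections of hooks. The next lemma is the basic property of stretched
grids \cite{BMN}; we include a proof for these coordinates.

\begin{lemma}\label{lem:hooks}
A stretched set is in general position. Two edges with four distinct
endpoints cross exactly when their hooks meet. An axis-parallel ray from
one point crosses the edge between two other points exactly when it meets
their hook.
\end{lemma}
\begin{proof}
A line through two points of ordinate rank less than $j$ has slope of
absolute value less than $n^{j-1}$, so it stays below height $n^j$ over
$[1,n]$. Thus the highest of any three points lies strictly above the line
through the other two. This gives general position and two rules.
\begin{enumerate}
\item[(i)] If the abscissa of $v$ lies between those of $p$ and $q$, then
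$v$ is above the line $pq$ exactly when it is the highest of the three
points.
\item[(ii)] If $w$ is the highest of $p,v,w$, then $p$ is to the left of
the line $vw$ exactly when its abscissa is smaller than that of $v$.
\end{enumerate}
Rule~(i) handles vertical rays and rule~(ii) horizontal rays. For edges
$pq$ and $vw$, let $w$ be the highest endpoint. By~(ii), the line $vw$
separates $p$ from $q$ exactly when the abscissa of $v$ lies between
theirs. In that case, by~(i), the line $pq$ separates $v$ from $w$ exactly
when $v$ is lower than one of $p,q$. Together these conditions say that the
vertical arm of $vw$ meets the horizontal arm of $pq$, which is the only
way in which the two hooks can meet.
\end{proof}

\subsection{The selected segments}

Put $m=2\nu$. The \emph{cell} in column $c$ and row $r$ is the axis-parallel
square of side $10$ centred at $(10c,10r)$. For $1\le i\le m$ select the
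\emph{long} segment $p_iq_i$, where
\[
 p_i=(10i,\,10(i-m)),\qquad q_i=(10(i+m),\,10i).
\]
For each edge $ij$ of $G$ with $i<j$, select two \emph{short} segments in
the cell centred at $(10j,10i)$. Relative to this centre, $\alpha_{ij}$
joins $(2,-1)$ to $(3,4)$, and $\beta_{ij}$ joins $(-1,2)$ to $(4,3)$. We
call their endpoints \emph{middle points}.

Break ties between coordinates by a small perturbation and stretch the set
of endpoints. The result is the core $P$, with $n=2m+4|E(G)|=\Theta(\nu)$
points. Every point $v$ keeps the labels $\col(v)$ and $\row(v)$ of its
original cell. Each row and each column contains $O(1)$ points. Write
\[
 d(v,w)=|\col(v)-\col(w)|+|\row(v)-\row(w)|.
\]

\begin{lemma}\label{lem:selected}
The least cost of a two-colouring of the selected segments is
$\nu(\nu-1)+g(G)$.
\end{lemma}
\begin{proof}
For $i<j$, the horizontal arm of $p_iq_i$ meets the vertical arm of
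$p_jq_j$ at $(10j,10i)$. The hook of $\alpha_{ij}$ meets the first of these
arms, the hook of $\beta_{ij}$ meets the second, and these two short hooks
meet each other. No other selected hooks meet, and a small perturbation
preserves this pattern. By Lemma~\ref{lem:hooks}, the crossing graph
consists of a clique on the $2\nu$ long segments and a path of length three
for each edge of $G$.

The clique costs at least $2\binom\nu2$, with equality when the colours are
balanced. The least cost of a path is one if its ends have the same colour,
and zero otherwise. This proves the lower bound. For equality, colour the
first $\nu$ long segments by an optimal colouring of $G$, and use the other
$\nu$ to balance the clique.
\end{proof}

\subsection{Rays and potentials}

From every core point draw the four axis-parallel rays. Fix an integer
weight for each of the four directions. For an edge $e$ on $P$, let
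$\rho(e)$ be the total weight of the rays from other points that cross $e$.
Given \emph{potentials} $U,V:P\to\Z$, put
\begin{equation}\label{eq:phi}
 \phi(e)=U(\text{right end})-U(\text{left end})
        +V(\text{upper end})-V(\text{lower end}).
\end{equation}
Let $\var(U)$ be the total variation of $U$ along the order of abscissae,
and $\var(V)$ that of $V$ along the order of ordinates. The rays will be
realized by fans and the potentials by beams. For a two-colouring $\chi$ of
all edges on $P$, define
\begin{equation}\label{eq:energy}
 H(\chi)=\sum_{\{e,f\}:\,e\sim f}\chi(e)\chi(f)
        +\sum_e\bigl(\rho(e)+\phi(e)\bigr)\chi(e).
\end{equation}

\begin{proposition}[Exact core encoding]\label{prop:core}
There is a positive integer constant $C$ with the following property.
Suppose that the four ray weights have absolute value at most $D$, where
$D\ge n$ is an integer. Then one can compute, in polynomial time,
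potentials $U,V$ and an integer $K_0$ such that
\begin{enumerate}
\item[(a)] $V$ is nondecreasing in the ordinate and its values are
multiples of $D$;
\item[(b)] $\var(U)\le CDn$ and $\var(V)\le CDn$;
\item[(c)] $\min_\chi H(\chi)=K_0+2g(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{A template vanishing on the selected segments.} Put
\begin{align*}
 U_0(v)&=2\col(v)+\1[v\text{ is an end of some }\beta_{ij}]
          -14m\,\1[v\in\{q_1,\dots,q_m\}],\\
 V_0(v)&=2\row(v)-10m\,\1[v\in\{p_1,\dots,p_m\}],
\end{align*}
and define $\phi_0$ from $U_0,V_0$ by~\eqref{eq:phi}. The points $p_i$ are
the lowest points of $P$, and the points $q_i$ are the rightmost. Also
$d(p_i,q_j)=2m+2(j-i)$, and $d(q_i,v)<3m$ for every middle point $v$. This
gives the following values.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Edge & $\phi_0$\\
\midrule
$p_ip_j$ or $q_iq_j$ & $4|i-j|$\\
$p_iq_j$ & $4(j-i)$\\
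$p_i$ to a middle point & at least $10m$\\
$q_i$ to a middle point & at most $-8m$\\
middle points $v,w$ in different cells & at least $2d(v,w)-1\ge d(v,w)$\\
middle points in the same cell & $0$ if selected, $\pm1$ otherwise\\
\bottomrule
\end{tabular}
\end{center}
Thus $\gamma(e)=|\phi_0(e)|$ vanishes exactly on the selected segments.
Since each column contains $O(1)$ points and $n=O(m)$, the table also gives
a constant $c_1$ with
\begin{equation}\label{eq:few}
 |\{e:\gamma(e)\le r\}|\le c_1nr\qquad(r\ge1).
\end{equation}

\emph{The reference field.} Put $\chi_0(e)=-\sgn\phi_0(e)$, which is zero on
the selected segments, and
\[
 h(e)=\rho(e)+\sum_{f\sim e}\chi_0(f).
\]
We claim that
\begin{align}
 |h(vw)|&=O\bigl(D(1+d(v,w))\bigr),\label{eq:size}\\
 |h(p_iq_j)-h(p_{i'}q_{j'})|&=O\bigl(D(|i-i'|+|j-j'|)\bigr).
 \label{eq:lipschitz}
\end{align}
The edges and rays at any one core point have total absolute weight at most
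$5D$. By Lemma~\ref{lem:hooks}, an edge or ray crossing $vw$ has an endpoint
whose abscissa or ordinate lies between those of $v$ and $w$. There are
$O(1+d(v,w))$ such points, which proves~\eqref{eq:size}.

For~\eqref{eq:lipschitz}, assume $(i,j)\ne(i',j')$. Both hooks run upwards
and then to the right. If an edge or ray crosses only one of the two edges,
then some coordinate of one of its endpoints lies weakly between the
corresponding coordinates of $p_i$ and $p_{i'}$, or of $q_j$ and $q_{j'}$.
There are $O(|i-i'|+|j-j'|)$ such points, and the claim follows.

\emph{Exact cancellation.} Every core point is an endpoint of exactly one
selected segment $e$. Let $\psi$ be $0$ at the left end of $e$ and $-h(e)$
at its right end. For every edge put
\[
 \theta(e)=h(e)+\psi(\text{right end})-\psi(\text{left end}).
\]
There is a constant $c_2$ such that
\begin{equation}\label{eq:error}
 |\theta(e)|\le c_2D\gamma(e)\qquad\text{for every edge }e.
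\end{equation}
Indeed, $\theta=0$ on selected segments. For $e=p_iq_j$ we have
$\theta(e)=h(p_iq_j)-h(p_jq_j)$, and~\eqref{eq:lipschitz} applies. For every
other unselected edge $e=vw$, the table gives $1+d(v,w)=O(\gamma(e))$, so
$|h(e)|=O(D\gamma(e))$. The remaining term is bounded using
\begin{equation}\label{eq:psi}
 \psi(p_i)=0,\quad |\psi(v)|=O(D),\quad |\psi(q_i)|=O(Dm),\quad
 |\psi(q_i)-\psi(q_j)|=O(D|i-j|),
\end{equation}
where $v$ is any middle point. These estimates follow
from~\eqref{eq:size} and~\eqref{eq:lipschitz}.

Fix an integer $c_3>2c_1+c_2$, and set
\[
 U=c_3DU_0+\psi,\qquad V=c_3DV_0,
 \qquad\text{so that}\qquad h+\phi=c_3D\phi_0+\theta .
\]
Property~(a) is clear. The variations of $U_0$ and $V_0$ are $O(n)$. The
points $q_1,\dots,q_m$ come last in the order of abscissae, in this order,
so~\eqref{eq:psi} bounds the variation of $\psi$ by $O(Dn)$. This
proves~(b).

\emph{Forcing the unselected edges.} Let $\chi$ minimize $H$, and suppose
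that it differs from $\chi_0$ on an unselected edge. Choose such an edge
$e$ with $r=\gamma(e)\ge1$ as large as possible. Every edge on which $\chi$
and $\chi_0$ differ, selected or not, then has $\gamma\le r$. The
coefficient of $\chi(e)$ in $H$ is
\[
 c_3D\phi_0(e)+\theta(e)+\sum_{f\sim e}\bigl(\chi(f)-\chi_0(f)\bigr).
\]
By~\eqref{eq:few} and~\eqref{eq:error}, the last two terms have total
absolute value at most $c_2Dr+2c_1nr<c_3Dr$. The coefficient therefore has
the sign of $\phi_0(e)$, and minimality gives $\chi(e)=\chi_0(e)$. This is a
contradiction.

Hence every minimizer agrees with $\chi_0$ on the unselected edges. Since
$h+\phi$ vanishes on the selected segments, every colouring with this
property satisfies
\[
 H(\chi)=H(\chi_0)+
 \sum_{\substack{\{e,f\}\text{ selected}\\e\sim f}}\chi(e)\chi(f),
\]
where $H(\chi_0)$ is evaluated by~\eqref{eq:energy}. The last sum is twice
the cost of the selected segments minus their number of crossings.
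Lemma~\ref{lem:selected} now gives~(c). All quantities used are computed by
polynomially many crossing tests and sums.
\end{proof}

\section{Geometric construction and rational coordinates}\label{sec:geometry}

\subsection{The frame}

Let $T$ be a large integer constant, to be fixed in
Proposition~\ref{prop:forcing}. With $C$ from Proposition~\ref{prop:core},
put
\begin{equation}\label{eq:parameters}
 s=\bigl(1+2C(T^2+T)\bigr)n,\quad z=Ts,\quad a=T^2s,\quad b=T^4s,
 \quad D=2a+2z.
\end{equation}
Then $s$ divides $D$, and $s^2=sn+CDn$. Let $U,V$ be the potentials given by
Proposition~\ref{prop:core} for the ray weights
\begin{equation}\label{eq:weights}
 2a+2z\ \text{(up)},\qquad 2z+2s\ \text{(down)},\qquad
 s\ \text{(left)},\qquad s\ \text{(right)}.
\end{equation}

The frame consists of thirteen clusters, placed near the following
\emph{sites}. We use the same letter for a site and its cluster, and write
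$A=A_1\cup A_2$ and $B=B_1\cup B_2$.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Sites & Cluster sizes & Role\\
\midrule
$B_1=(-4,6)$, $B_2=(4,6)$ & $b,b$ & grid\\
$A_1=(-2,2)$, $A_2=(4,2)$ & $a,a$ & grid\\
$W=(0,-6)$, $Y=(-3,-1)$, $Z=(1,5)$ & $z,z,2z$ & guards\\
$R_1=(1,-4)$, $R_1'=(-1,4)$ & $s,s$ & beam 1\\
$R_2=(-3,-4)$, $R_2'=(3,4)$ & $s,s$ & beam 2\\
$R_3=(-6,0)$, $R_3'=(6,0)$ & $s,s$ & beam 3\\
\bottomrule
\end{tabular}
\end{center}
The origin $o$ is the midpoint of each segment $R_iR_i'$. No other line
through $o$ contains two sites.

Let $\delta>0$ be small. The points of $A_1,A_2,W,Y,Z$ are displaced from
their sites by $(\delta j,0)$, for $j=1,2,\dots$. The points of $B_1$ and
$B_2$ have abscissae $-4+\delta j$ and $4+\delta j$ and lie on the parabola
$y=6+\delta x^2$. Each point of a beam cluster has an \emph{offset}
$\omega$, chosen below. Its displacement is $(\delta\omega,0)$ for beams~1
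and~2, and $(0,\delta^2\omega)$ for beam~3. \emph{Beam} $i$ consists of the
$s^2$ edges between $R_i$ and $R_i'$. All other edges between frame points
are \emph{free}.

Insert the core $P$ by the map $(\xi,\zeta)\mapsto(\delta\xi,\delta^2\zeta)$,
and let $\cP$ be its union with the frame. Define $\cP^\circ$ in the same
way, with the same frame, from the \emph{dummy core}
\[
 P^\circ=\{(-j,-j^2):1\le j\le n\}.
\]
In either set, a \emph{core edge} joins two core points and a \emph{fan}
joins a core point to a frame point.

\subsection{Beams and fans near the core}

\begin{lemma}\label{lem:beams}
The offsets can be chosen in polynomial time so that the following hold for
all sufficiently small $\delta$.
\begin{enumerate}
\item[(a)] If $N_i(e)$ edges of beam $i$ cross an edge $e$ on $P$, then
$N_1(e)-N_2(e)+N_3(e)=\phi(e)$. No beam edge crosses an edge on $P^\circ$.
\item[(b)] A fan crosses the same core edges as an axis-parallel ray from
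its core endpoint. This ray points left for $R_3$, right for $R_3'$, up for
the sites with $y>0$, and down for the sites with $y<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in the coordinates $(\xi,\zeta)$ and let $\delta\to0$. On bounded sets
the fans converge to the stated rays. These rays avoid the other core
points, which proves~(b). A beam edge whose ends have offsets
$\omega,\omega'$ converges to the line $\xi=(\omega+\omega')/2$ for beams~1
and~2, and to the line $\zeta=(\omega+\omega')/2$ for beam~3.

Give each $R_i$ the offsets $1/s,2/s,\dots,1$. Each point of $R_i'$ then
produces a block of $s$ parallel lines of total width less than $1/2$,
which its offset translates freely. Consecutive coordinates of $P$ differ
by at least one. A block can therefore be placed inside any gap between
them, or divided in any proportion between two adjacent gaps. Each choice
allows an open interval of offsets, so the offsets can be kept distinct.

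Let $U_j$ be the potential of the core point with abscissa $j$. For
$1\le j<n$, put into the gap $(j,j+1)$
\[
 s+\max(U_{j+1}-U_j,0)\ \text{ lines of beam 1},\qquad
 s+\max(U_j-U_{j+1},0)\ \text{ lines of beam 2}.
\]
Each beam needs at most $sn+\var(U)\le s^2$ lines. Put its remaining lines
to the right of $P$. Since each gap receives at least $s$ lines, filling
the gaps from left to right divides each block at most once, as required.

Into each gap between consecutive ordinates, put as many lines of beam~3 as
the increment of $V$ there. The increments are nonnegative multiples of $s$
with sum at most $s^2$, so whole blocks suffice. Put the remaining blocks
above $P$. Summing over the gaps spanned by $e$ gives $\phi(e)$. Finally,
all these lines have positive coordinate, so they miss the convex hull of
$P^\circ$.
\end{proof}

\subsection{Separation and general position}

Fix a closed disc $\Omega$ about $o$, of sufficiently small constant radius.
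For small $\delta$ it contains both cores, and the following statements
hold.
\begin{enumerate}
\item[(S1)] No free edge meets $\Omega$.
\item[(S2)] No segment from $\Omega$ to a frame point contains another frame
point.
\item[(S3)] Edges with both ends in $B$ cross only each other.
\end{enumerate}
The first holds because only the three segments $R_iR_i'$ between sites
contain $o$. The second holds because no site lies between $o$ and another
site, and each cluster is transversal to its direction from $o$. For the
third, the edges within $B$ lie in the convex region $y\ge6+\delta x^2$.
Every other edge at a point of $B$ descends with slope bounded away from
zero, so it meets this region only at that point. The remaining edges miss
the region altogether.

Every crossing relation used here or in Section~\ref{sec:forcing} is
decided by signs of polynomials in $\delta$ of bounded degree, with rational
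coefficients of polynomial bit length. We can therefore take
$\delta=2^{-\operatorname{poly}(n)}$. For edges with distinct endpoints,
each of these relations is either a transversal crossing or disjointness of
closed segments. Hence these relations, as well as (S1) and (S2), persist
under sufficiently small perturbations of polynomial bit length.

Number all points of the frame and of both cores, and move the $j$th by
$\lambda(j,j^2)$. Every orientation determinant becomes a quadratic
polynomial in $\lambda$ with nonzero leading coefficient. A suitable
$\lambda=2^{-\operatorname{poly}(n)}$ thus gives general position and
preserves all the relations above. From now on $\cP$ and $\cP^\circ$ denote
the perturbed sets.

\begin{lemma}\label{lem:free}
No free edge crosses a core edge. For a fixed frame point $w$, whether a
given free edge crosses the fan $vw$ does not depend on $v\in P\cup P^\circ$.
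\end{lemma}
\begin{proof}
The first assertion follows from (S1). For the second, a free edge incident
with $w$ crosses none of these fans. Any other free edge $f$ avoids $w$. As
$v$ moves continuously in $\Omega$, the crossing relation between $vw$ and
$f$ can change only when $v$ lies on $f$ or an endpoint of $f$ lies on
$vw$. Statements (S1) and (S2) exclude both events.
\end{proof}

\section{Forcing the fans and beams}\label{sec:forcing}

Exact cancellation in the core requires the colour of every single fan. The
grid alone gives a field on the fans to $B$ that passes through zero between
$B_1$ and $B_2$. The guard $Z$ replaces this zero by a jump. The guards $W$
and $Y$ control the fans on which the grid has little or no effect.

\begin{proposition}\label{prop:forcing}
If the constant $T$ is large enough, every optimal colouring of $\cP$ or
$\cP^\circ$ has the following form, up to exchanging the two colours. The
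edges of beam~2 and the fans to $B_2\cup R_2'$ have colour $-1$. All other
beam edges and fans have colour $+1$.
\end{proposition}
\begin{proof}
Put $\eps=1/T$. In this proof the implicit constants are independent of $T$
and $s$, and all fields are divided by $ab$. For two clusters, such as $W$
and $B_1$, we write $WB_1$ for the set of edges between them.

Call the edges in $AB$ \emph{grid edges} and those in $WB\cup YB\cup ZB$
\emph{guard edges}. There are $8zb=8\eps ab$ guard edges. By (S3) the edges
within $B$ can be ignored. Since $n\le s$, all other edges number
$O(a^2+sb)=O(\eps^2ab)$, so they contribute $O(\eps^2)$ to any field.

The crossings used below can be read from the site coordinates. The
relevant lines are
\begin{gather*}
 WB_1:\ y=-3x-6,\qquad WB_2:\ y=3x-6,\qquad A_1B_2:\ y=(2x+10)/3,\\
 YB_1:\ y=-7x-22,\qquad YB_2:\ y=x+2,\qquad A_2B_1:\ y=4-x/2.
\end{gather*}
From left to right, the downward directions at the two top sites are
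ordered as
\begin{equation}\label{eq:orders}
 Y,W,A_1,o,A_2,Z\quad\text{at }B_1,\qquad\qquad
 Z,A_1,Y,o,W,A_2\quad\text{at }B_2.
\end{equation}
Two edges leaving the same $B_i$ in different directions from this list
cross exactly when the order of their ends in $B_i$ is opposite to the
order of the directions.

\emph{Grid edges.} Label the points of $A$ from left to right by
$u=(i-\frac12)/(2a)$, and those of $B$ by $t=(j-\frac12)/(2b)$. The crossing
graph of $AB$ is the comparison grid. Fixing all other colours of an optimal
colouring gives prices as in Theorem~\ref{thm:grid}, with $\alpha=O(\eps)$.
Also $1/(2a)+1/(2b)\le\eps^2$. For large $T$, after exchanging the colours
if necessary, each grid edge $(u,t)$ therefore has colour $\sgn(u-t)$ unless
\begin{equation}\label{eq:exceptional}
 |u-t|=O(\eps)\qquad\text{or}\qquad 1-|u-t|=O(\eps).
\end{equation}
The first condition covers $O(\eps ab)$ edges, of which $O(\eps^2ab)$ lie in
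$A_1B_2\cup A_2B_1$. The second covers $O(\eps^2ab)$ edges. In particular,
the normalized colour sums of $A_1B_2$ and $A_2B_1$ are
\begin{equation}\label{eq:diagonals}
 -1+O(\eps^2)\qquad\text{and}\qquad 1+O(\eps^2),
\end{equation}
respectively.

Consider an edge from below the line $y=2$ to the point $t$ of $B$. If it
passes to the left of $A_1$, put $u=0$. If it passes between $A_1$ and
$A_2$, put $u=\frac12$. It crosses the grid edge $(u',t')$ exactly when
$(u'-u)(t'-t)<0$. The grid thus contributes $4F(u,t)+O(\eps)$ to its field,
where
\[
 F(u,t)=\iint_{\substack{(u',t')\in[0,1]^2\\(u'-u)(t'-t)<0}}
        \sgn(u'-t')\,du'\,dt'=(t-u)(1-|t-u|).
\]
For $u\le t$ the two rectangles of integration contribute $-u(1-t)$ and
$(1-u)t-(t-u)^2$; the other case is symmetric.

We need a smaller error when $u=\frac12$. Put $\tau=|t-\frac12|$. A crossing
grid edge with $|u'-t'|=O(\eps)$ has $|u'-\frac12|\le\tau+O(\eps)$. So only
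$O((\eps\tau+\eps^2)ab)$ crossing edges satisfy~\eqref{eq:exceptional}.
Replacing the sum by the integral adds an error $O(1/a)=O(\eps^2)$. The grid
contribution is therefore
\begin{equation}\label{eq:sharp}
 4F(\tfrac12,t)+O(\eps\tau+\eps^2).
\end{equation}

\emph{Guard edges.} An edge from $W\cup Y$ to $B_1$ has $u=0$, so its field
is $4t(1-t)+O(\eps)$. An edge from $W\cup Y$ to $B_2$ has $u=\frac12<t$, so
its field is $4\tau(1-\tau)+O(\eps)$.

The site $Z$ lies above both lines $A_1B_2$ and $A_2B_1$.
By~\eqref{eq:orders}, an edge from $Z$ to the point $t$ crosses exactly the
grid edges $(u',t')$ with $t'$ strictly between $t$ and $\frac12$. Since
$\int_0^1\sgn(u'-t')\,du'=1-2t'$, its field is $4\tau^2+O(\eps)$ on $B_1$
and $-4\tau^2+O(\eps)$ on $B_2$.

The flip rule now determines all but an $O(\eps^{1/2})$ fraction of the
guard edges. With $O(\eps^{3/2}ab)$ exceptions,
\begin{equation}\label{eq:guards}
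 WB\cup YB\cup ZB_1\text{ has colour }-1,\qquad ZB_2\text{ has colour }+1.
\end{equation}

\emph{Fans to $B$.} Take a fan to the rightmost point of $B_1$. Apart from
edges sharing its endpoint, the guard edges that cross it are exactly
$ZB_1\cup YB_2$. They contribute $-3\eps+O(\eps^{3/2})$. For a fan to the
leftmost point of $B_2$, the corresponding set is $ZB_2\cup YB_2$, which
contributes $2\eps-\eps+O(\eps^{3/2})$.

Moving the endpoint within its cluster to the point $t$ affects only the
guard edges ending weakly between the two positions. There are at most
$4z(2b\tau+1)$ of them. Every fan to $B$ has $u=\frac12$, so
by~\eqref{eq:sharp} its field is
\[
 \begin{cases}
 -4\tau(1-\tau)-3\eps+O(\eps\tau+\eps^{3/2})&\text{on }B_1,\\
 \phantom{-}4\tau(1-\tau)+\eps+O(\eps\tau+\eps^{3/2})&\text{on }B_2.
 \end{cases}
\]
As $\tau\le\frac12$, the main terms have absolute value at least
$2\tau+\eps$. For large $T$, every fan to $B_1$ therefore has colour $+1$
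and every fan to $B_2$ has colour $-1$.

\emph{The other fans.} None of them crosses an edge of $ZB$. The table lists
all grid edges that they cross, and some of the guard edges.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Frame endpoint in & Grid edges crossed & Guard edges crossed include\\
\midrule
$A_1$ & none & $YB_2$\\
$A_2$, $R_1$, $R_3'$ & none & $WB_2$\\
$Y$, $R_2$, $R_3$ & none & $WB_1$\\
$W$ & none & $(z-1)b$ edges of $WB$\\
$Z$ & $A_1B_2\cup A_2B_1$ & $YB_2$\\
\midrule
$R_1'$ & $A_1B_2$ & (not needed)\\
$R_2'$ & $A_2B_1$ & (not needed)\\
\bottomrule
\end{tabular}
\end{center}
For the fourth row, a fan to $w\in W$ is almost vertical. It crosses the
edges to $B_2$ from points of $W$ left of $w$, and the edges to $B_1$ from
points of $W$ right of $w$.

By~\eqref{eq:diagonals} and~\eqref{eq:guards}, the field in each of the
first five rows is at most $-\eps+O(\eps^{3/2})$. Unlisted guard edges can
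only lower it, up to the exceptions already included in the error term. In
the last two rows the fields are $-1+O(\eps)$ and $1+O(\eps)$. The flip rule
gives the stated colours.

\emph{Beams.} Edges of beams~1 and~2 cross the same grid edges as fans to
$R_1'$ and $R_2'$, respectively, and so receive the same colours. An edge of
beam~3 crosses all of $WB_1$, no grid edge and no edge of $ZB$. Its field is
at most $-\eps+O(\eps^{3/2})$, so its colour is $+1$.
\end{proof}

\section{The complete drawing and the reduction}\label{sec:reduction}

Fix $T$ as in Proposition~\ref{prop:forcing}. Because of
Theorem~\ref{thm:grid} this constant is very large, but it does not depend
on $G$.

\begin{theorem}[Exact reduction with linearly many points]\label{thm:reduction}
Given a graph $G$ with $\nu\ge1$ vertices and maximum degree at most three,
one can compute in polynomial time an integer $K$ and two sets
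$\cP,\cP^\circ$, each of $O(\nu)$ integer points in general position, such
that
\[
 \OPT(\cP)-\OPT(\cP^\circ)=K+g(G).
\]
\end{theorem}
\begin{proof}
Take the sets of Section~\ref{sec:geometry} and clear denominators.
By~\eqref{eq:parameters}, each has $2b+2a+4z+6s+n=O(\nu)$ points.

By Proposition~\ref{prop:forcing}, prescribing the stated colours on all
fans and beams changes neither optimum. The cost then has three parts:
pairs of prescribed edges, pairs involving a free edge, and pairs involving
a core edge. By Lemma~\ref{lem:free} these parts are disjoint, and the last
two can be minimized independently. The first part is computed by crossing
tests. The second is the same function of the free colours in $\cP$ and in
$\cP^\circ$, again by Lemma~\ref{lem:free}, since the two cores have the same
size. Its minimum cancels in the difference.

It remains to evaluate the third part. At each core point, the colours of
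the fans going up sum to $b-b+2a+2z+s-s=2a+2z$. The sums for the fans going
down, left and right are $2z+2s$, $s$ and $s$. These are the
weights~\eqref{eq:weights}. By Lemma~\ref{lem:beams}, the colours of the
prescribed edges crossing an edge $e$ on $P$ thus sum to $\rho(e)+\phi(e)$.
A crossing pair $e,f$ costs $(1+\chi(e)\chi(f))/2$. If $c$ crossing pairs
involve a core edge, the third part for $\cP$ is therefore $(c+H(\chi))/2$.
By Proposition~\ref{prop:core}, its minimum is
\[
 \tfrac12(c+K_0)+g(G).
\]

The dummy core is an increasing concave chain. Consider a chord with $\ell$
chain points strictly between its ends. The prescribed edges crossing it
are the downward and rightward fans at those points, whose colours sum to
$\ell(2z+3s)$. At most $\ell n$ core edges cross it. If $\ell\ge1$ its field
is thus positive whatever the core colours are, and if $\ell=0$ it crosses
nothing. So the third part for $\cP^\circ$ is minimized by giving every core
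edge colour $-1$, and its minimum is computed by crossing tests. Collecting
the computed terms gives $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $\OPT$ can be computed in time $2^{o(N)}L^{O(1)}$. Apply the
algorithm to the two sets of Theorem~\ref{thm:reduction}, for which
$N=O(\nu)$ and $L=\nu^{O(1)}$. This determines $g(G)$ in time $2^{o(\nu)}$,
so ETH fails by Proposition~\ref{prop:eth}. Since $0\le\OPT\le\binom N4$, an
algorithm for the threshold problem computes $\OPT$ with $O(\log N)$ calls,
and the same conclusion follows.
\end{proof}

\end{document}
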